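\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,xspace}

\newtheorem{fact}[theorem]{Fact}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\IPM}{\mathsf{IPM}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\rot}{\mathsf{rot}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\squares}{\mathsf{squares}}
\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\Sync}{\mathbf{Sync}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\pillar}{\texttt{PILLAR}\xspace}
\def\dd{\mathinner{.\,.}}

\title{Counting Distinct Squares in Dynamic and Compressed Strings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Pattern matching}
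\keywords{squares, runs, packed strings, dynamic strings, LZ77}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic data structure that is built from a packed string of length $n$ over an alphabet of size $\sigma$ in $\Oh(n/\log_\sigma n)$ time and then maintains the number of distinct squares of the string in polylogarithmic worst-case time per update. An update inserts, deletes or substitutes a letter, or moves or copies an arbitrarily long fragment. Charalampopoulos et al.\ [MFCS 2025] count the squares of a static string within the same, optimal, time; their theorem is the case of no updates. To our knowledge, nothing faster than recounting was known for the dynamic problem, even for substitutions. As a consequence, the distinct squares of a string given by $z$ LZ77 phrases can be counted in $z\log^{\Oh(1)}n$ time.

We assign to every square an address that does not depend on the surrounding text, so that the squares crossing any given position are covered by logarithmically many intervals of addresses. These intervals are attached to the nodes of a balanced grammar. The sublinear construction needs two further tools: constant-time computation of Lyndon roots in packed strings, and deterministic dynamic strings that can be initialized in packed time.
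\end{abstract}

\section{Introduction}
A \emph{square} is a string $UU$ with $U$ non-empty. A text $T$ of length $n$ can have quadratically many occurrences of squares, but the set $\squares(T)$ of its distinct square substrings is small. Fraenkel and Simpson~\cite{FS98} bounded its size by $2n$, and Brlek and Li~\cite{BL22} lowered the bound to $n$. Gusfield and Stoye~\cite{GS04} computed this set in linear time for constant alphabets, and later algorithms handle integer alphabets~\cite{BIK17,CIKRRW14}.

A text over $[0\dd\sigma)$ can be \emph{packed} into $\Oh(n/\log_\sigma n)$ machine words. Charalampopoulos, Mohamed, Radoszewski, Rytter, Wale\'n, and Zuba~\cite{CMRRWZ25} showed that $|\squares(T)|$ can be computed from this representation in $\Oh(n/\log_\sigma n)$ time. For words of $\Theta(\log n)$ bits this bound cannot be lowered: changing any letter of $\mathtt{a}^n$ other than the first two and the last two changes the answer, so almost all input words must be read. We show that the same time suffices for a much stronger conclusion, namely that the answer can be kept up to date while the text changes.

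Squares in a dynamic text were first studied by Amir, Boneh, Charalampopoulos, and Kondratovsky~\cite{ABCK19}, who maintain a longest square and a representation of all occurrences of squares in $n^{o(1)}$ time per update. Albert~\cite{Alb26} recently gave a parallel counterpart. These representations do not tell which occurrences spell the same string. We are not aware of any earlier way to obtain the number of distinct squares after an arbitrary substitution that is faster than running the algorithm of~\cite{CMRRWZ25} again.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Dynamic Counting Of Distinct Squares}\\
\textbf{Input:} A packed string $T_0\in[0\dd\sigma)^n$, which is the initial value of a text $T$, and an on-line sequence of updates. An update is an insertion, deletion or substitution of a letter, a \emph{cut-paste} (a fragment of $T$ is moved to another position), or a \emph{copy-paste} (a copy of a fragment of $T$ is inserted at some position).\\
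\textbf{Output:} $|\squares(T)|$, initially and after each update.
\end{minipage}}
\medskip

\begin{example}\label{ex:intro}
The text $T=(\mathtt{ab})^m(\mathtt{ba})^m$, considered in~\cite{CMRRWZ25}, contains the squares $(\mathtt{b}(\mathtt{ab})^i)^2$ for $i\in[0\dd m)$. Replacing one of its two middle letters by $\mathtt{c}$ destroys all $m$ of them. If a copy of $T$ is appended first, the same substitution destroys none of them. Thus one update can remove $\Omega(n)$ squares, and whether it does depends on distant parts of the text.
\end{example}

Throughout, $N\ge\max(n,\sigma)$ is a given upper bound on the length of the text and on the number of updates. We use the word RAM with words of $\Omega(\log N)$ bits. The notation $\Ohat(\cdot)$ hides factors $(\log\log N)^{\Oh(1)}$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
\textsc{Dynamic Counting Of Distinct Squares} can be solved deterministically with $\Oh(n/\log_\sigma n)$ initialization time and $\Ohat(\log^4N)$ worst-case time per update.
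\end{restatable}

With no updates, this is the main theorem of~\cite{CMRRWZ25}, which our proof does not invoke. Copy-paste lets us also build a compressed text phrase by phrase. Hence distinct squares can be counted in $\Ohat(g\log^4n)$ time from a straight-line program with $g$ rules, and in $\Ohat(z\log^5n)$ time from an LZ77 parsing with $z$ phrases (\cref{thm:compressed}). On highly repetitive texts this is exponentially faster than reading the packed representation. Deletions of whole fragments can be supported in amortized time, and under the Orthogonal Vectors conjecture they cannot be supported efficiently in the worst case (\cref{thm:deletions}). We do not optimize space: each update adds polylogarithmically many words.

\subparagraph*{Other related work.}
Distinct squares can be computed on-line when letters are only appended~\cite{BIK17}, and they can be counted in query fragments of a static text~\cite{CKMRRSWZ20}. For a straight-line program with $g$ rules and height $H$, I et al.~\cite{I15} compute a representation of all runs and occurrences of squares in $\Oh(g^3H)$ time. Tolerance of copy-paste is not automatic for dynamic string problems. Suffix array queries can be supported in polylogarithmic time under edits and cut-paste, but become conditionally hard under copy-paste~\cite{KK22}.

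\subsection*{Technical Overview}
We give each square an \emph{address}, which consists of a label (essentially a string) and an integer index. Different squares have different addresses. For most squares the label is the Lyndon root, as in the algorithm of Crochemore et al.~\cite{CIKRRW14}. This fails for the squares of \cref{ex:intro}, whose Lyndon roots are all different. Following~\cite{CMRRWZ25}, we call a square \emph{special} if its half is primitive and highly periodic. Such squares come in families, called pyramids in~\cite{CMRRWZ25}, that span two neighboring runs. Our label for them plays the role of the pyramid type from that paper, and our index turns a whole pyramid into two intervals (\cref{sec:addresses}).

The squares that cross a given position and have half-length in $[h\dd2h)$ are then covered by $\Oh(1)$ intervals of addresses. We find these with the anchoring technique of~\cite{ABCK19,CMRRWZ25} (\cref{sec:cover}). The text is stored as a balanced grammar (\cref{sec:text}), and each node is responsible for the squares that cross the boundary between its children. The answer is the size of the union of all intervals. An update changes $\Oh(\log N)$ nodes, and hence $\Oh(\log^2N)$ intervals (\cref{sec:counting}).

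Two obstacles remain in the initialization. The first is locating the Lyndon roots of runs with long periods in a packed text. The authors of~\cite{CMRRWZ25} note that they do not know how to do this fast enough, and use substitutes defined by a synchronizing set of the input. These need not exist for runs created by later updates. We compute true Lyndon roots instead, in constant time each (\cref{sec:lyndon}). The second obstacle is that the deterministic dynamic strings of Kempa and Kociumaka~\cite{KK22} need $\Omega(n)$ time to load the text. We load a sparse encoding of the text, and show that all queries can be answered through it (\cref{sec:pillar}).

\section{Preliminaries}
Positions are numbered from $0$, and $S[i\dd j)$ is the fragment $S[i]\cdots S[j-1]$ of $S$. A fragment is represented by a reference to $S$ and its two endpoints. An integer $p\in[1\dd|S|]$ is a \emph{period} of $S$ if $S[0\dd|S|-p)=S[p\dd|S|)$, and $\per(S)$ is the smallest period. The string $S$ is \emph{periodic} if $2\per(S)\le|S|$. A \emph{run} of a string $V$ is a periodic fragment that cannot be extended within $V$ without increasing its smallest period; by the period of a run we mean its smallest period. An occurrence of $UU$ is \emph{generated} by a run $R$ if it lies in $R$ and $\per(UU)=\per(R)$.

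A string is \emph{primitive} if it is not a power of a shorter string. We write $\rot_r(S)=S[r\dd|S|)S[0\dd r)$, with $r$ taken modulo $|S|$. A \emph{Lyndon string} is a primitive string that is the lexicographically smallest of its rotations. The \emph{Lyndon root} of a periodic string $S$ is the smallest rotation of $S[0\dd\per(S))$. A \emph{Lyndon query} takes a periodic fragment with its smallest period and returns the first occurrence of its Lyndon root in that fragment.

We use the following standard consequences of the periodicity lemma~\cite{FW65}, mostly without comment.

\begin{fact}\label{fct:per}
\begin{enumerate}[(a)]
\item If $q=\per(S)$, then $S[0\dd q)$ is primitive, $q$ divides every period $p\le|S|/2$ of $S$, and every fragment of $S$ of length at least $2q$ has smallest period $q$.
\item The rotations of a primitive string are pairwise different.
\item A periodic fragment extends to a unique run with the same smallest period. Two different runs with period $q$ share fewer than $q$ positions.
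\item If two strings of length $3s-1$ differ exactly in the first letter, or exactly in the last letter, then one of them has smallest period greater than $s/3$.
\end{enumerate}
\end{fact}

\subparagraph*{Packed strings.}
We may assume that $\sigma\ge2$ is a power of two. The initial text is either empty, in which case initialization takes constant time, or satisfies $n\ge2$ and $\sigma=n^{\Oh(1)}$. Let $\tau$ be the largest power of two with $\sigma^{8\tau}\le n$, or $\tau=1$ if there is none. For non-empty $T_0$ we have $\tau=\Theta(\log_\sigma n)$, so our budget for initialization is $\Oh(n/\tau)$.

If $\tau>1$, there are $\Oh(\sqrt n)$ strings of length at most $4\tau$, so any polynomial-time function of such strings can be \emph{tabulated} within the budget. If $\tau=1$, we evaluate it directly. Radix sort with base $\lceil\sqrt n\rceil$ sorts $\Oh(n/\tau)$ keys of $\Oh(\log n)$ bits within the budget as well.

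\subparagraph*{The \pillar model.}
The \pillar operations~\cite{CKW20} act on fragments. They are: taking a subfragment, returning a length or a letter, computing the lengths $\LCP(X,Y)$ and $\LCS(X,Y)$ of the longest common prefix and suffix, and $\IPM(X,Y)$. The last one requires $|Y|<2|X|$ and returns the occurrences of $X$ in $Y$, which form an arithmetic progression. With $\Oh(1)$ operations we can compare two fragments lexicographically, and extend a fragment maximally while keeping a given period. We can also test whether a fragment is periodic and, if it is, find its smallest period~\cite{KRRW24}.

\begin{fact}[\cite{KK19,KRRW24}]\label{fct:static}
After deterministic $\Oh(n/\log_\sigma n)$-time preprocessing, \pillar operations on fragments of $T_0$ take $\Oh(1)$ time.
\end{fact}

\begin{fact}[{\cite[Section 8]{KK22}; see also \cite[Section 7.2]{CKW22}}]\label{fct:dynamic}
An initially empty collection of strings, of total length $N^{\Oh(1)}$ and over an integer alphabet of size $N^{\Oh(1)}$, can be maintained deterministically under adding a one-letter string, adding the concatenation of two members, and adding the two parts of a split member. Each of these operations, and each \pillar operation on fragments of members, takes $\Ohat(\log N)$ worst-case time.
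\end{fact}

We fix an integer $\theta\ge\log N$ with $\theta=\Ohat(\log N)$ that bounds this time.

\begin{definition}[Synchronizing set~\cite{KK19}]
For $1\le s\le n/2$, a set $\Sync\subseteq[0\dd n-2s]$ is an \emph{$s$-synchronizing set} of $T_0$ if it has two properties.
\begin{itemize}
\item Consistency: whether $i\in\Sync$ is determined by the string $T_0[i\dd i+2s)$.
\item Density: for $i\in[0\dd n-3s+1]$, the interval $[i\dd i+s)$ meets $\Sync$ exactly when $\per(T_0[i\dd i+3s-1))>s/3$.
\end{itemize}
\end{definition}

\begin{fact}[{\cite{EK26} and \cite[Theorem 4.3]{KK19}}]\label{fct:sync}
For any $s\in[1\dd\floor{n/2}]$, a sorted $s$-synchronizing set of $T_0$ of size $\Oh(n/s)$ can be computed deterministically in $\Oh(n/\log_\sigma n+n/s)$ time. If $s=\Oh(\log_\sigma n)$, the suffixes starting at its positions can be sorted in $\Oh(n/s)$ time.
\end{fact}

\section{Addresses of Squares}\label{sec:addresses}
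As in~\cite{CMRRWZ25}, a square $UU$ is \emph{special} if $U$ is primitive and $\per(U)\le|U|/4$, and \emph{plain} otherwise.

\begin{definition}[Address]\label{def:address}
The \emph{address} of a square $UU$ with $p=|U|$ is the following pair of a \emph{label} and an \emph{index}.
\begin{itemize}
\item If $UU$ is plain, write $U=\rot_r(\lambda)^j$ for a Lyndon string $\lambda$ and $r\in[0\dd|\lambda|)$. The label is $(0,\lambda)$ and the index is $p+r$.
\item If $UU$ is special, let $q=\per(U)$ and $k=\LCS(U,U[0\dd q))$, and put
\[P=(UU)[p-k-q\dd p-k),\qquad Q=(UU)[p-k\dd p-k+q).\]
The label is $(1,PQ)$ and the index is $\floor{p/q}\cdot(\LCP(P,Q)+1)+k$.
\end{itemize}
A \emph{segment} is a set $\{L\}\times I$, where $L$ is a label and $I$ is an interval of integers.
\end{definition}

Consider an occurrence of a special square $UU$ in a string $V$. Its halves extend to runs with period $\per(U)$. These runs are different, since otherwise $\per(UU)$ would be a proper divisor of $|U|$. Hence every special square falls under the next lemma, which is a version of the description of pyramids in~\cite{CMRRWZ25}.

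\begin{lemma}\label{lem:pyramid}
Let $F=V[a\dd b)$ and $F'=V[a'\dd b')$ be runs of $V$ with period $q$ such that $a<a'\le b$. Put $P=V[a'-q\dd a')$, $Q=V[a'\dd a'+q)$, and $v=b-a'$. Then $v=\LCP(P,Q)<q$. For $p\ge4q$ and $c=a'+k$, the fragment $V[c-p\dd c+p)$ is a square with its first half in $F$ and its second half in $F'$ if and only if
\begin{equation}\label{eq:pyr}
P=\rot_p(Q),\qquad 0\le k\le v,\qquad p-(a'-a)\le k\le b'-a'-p.
\end{equation}
Such a square is special. Its label is $(1,PQ)$, its index is $\floor{p/q}(v+1)+k$, and its half is a prefix of $\rot_k(Q)^\infty$.
\end{lemma}
\begin{proof}
The runs share $v<q$ positions and have length at least $2q$. So $P$ lies in $F$, $Q$ lies in $F'$, and $b<b'$. The period of $F$ and its right-maximality give $\LCP(P,Q)=v$.

The inequalities in~\eqref{eq:pyr} say precisely that $V[c-p\dd c)$ lies in $F$ and $V[c\dd c+p)$ lies in $F'$. These two fragments then have period $q$ and start with $\rot_{k-p}(P)$ and $\rot_k(Q)$, respectively. They are therefore equal if and only if $P=\rot_p(Q)$.

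Assume~\eqref{eq:pyr} and let $U$ be the half, so that $\per(U)=q\le p/4$. As $P\ne Q$, the number $q$ does not divide $p$. Hence $U$ is primitive and $UU$ is special. Now $U$ ends just before position $c$, and $U[0\dd q)$ starts at $c$. The period of $F'$ and its left-maximality thus give $\LCS(U,U[0\dd q))=c-a'=k$. So $k$, $P$ and $Q$ coincide with the objects in \cref{def:address}.
\end{proof}

\begin{example}
For the two long runs of $(\mathtt{ab})^m(\mathtt{ba})^m$ we have $q=2$, $P=\mathtt{ab}$, $Q=\mathtt{ba}$, and $v=0$. The addresses of the squares $(\mathtt{b}(\mathtt{ab})^i)^2$ with $i\ge4$ form the single segment $\{(1,\mathtt{abba})\}\times[4\dd m)$.
\end{example}

\begin{lemma}\label{lem:injective}
Different squares have different addresses.
\end{lemma}
\begin{proof}
For a plain square, dividing the index by $|\lambda|$ with remainder recovers $j$ and $r$. For a special square, apply \cref{lem:pyramid} with $V=UU$. The label determines $P$, $Q$, $q$ and $v$. It also determines $p\bmod q$, because $Q$ is primitive. Dividing the index by $v+1$ with remainder recovers $\floor{p/q}$ and $k$, and with them $U$.
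\end{proof}

Counting distinct squares will thus amount to measuring a union of segments. We order labels by their first component, then by the length of their string, and then lexicographically. The following structure is standard (cf.~\cite{CJ91}).

\begin{lemma}\label{lem:store}
The size of the union of a multiset of segments can be maintained under $N^{\Oh(1)}$ insertions and deletions. Each takes $\Oh(\log N)$ comparisons of labels and $\Oh(\log N)$ additional time in the worst case. The structure can be built in linear time from $N^{\Oh(1)}$ segments whose endpoints are sorted by label and then by value, with equal labels identified.
\end{lemma}
\begin{proof}
Write intervals as half-open, and keep the distinct pairs (label, endpoint) as keys of a balanced search tree. Keys are never removed. The \emph{weight} of a key is the number of segments starting there minus the number ending there. Its \emph{gap} is the distance to the next key with the same label, or $0$ if there is none.

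The size of the union is the total gap of the keys at which the prefix sum of weights is positive. All prefix sums are non-negative, and the last one is $0$. It therefore suffices to store four values for each subtree: its total weight, its total gap, its minimum prefix sum, and the total gap of the keys attaining this minimum. They are computed from the values at the children in constant time. An operation changes $\Oh(1)$ keys.
\end{proof}

\section{Covering Squares by Segments}\label{sec:cover}
In this section $h$ is a power of two and $V$ is a fragment of length at most $8h$. All runs are runs of $V$.

\begin{lemma}\label{lem:runs}
With $\Oh(1)$ \pillar operations we can compute a set $\R$ of $\Oh(1)$ runs, with their periods, such that:
\begin{enumerate}[(a)]
\item every fragment $U$ of $V$ with $|U|\ge h$ and $\per(U)\le|U|/4$ lies in a run from $\R$ with period $\per(U)$;
\item every occurrence in $V$ of a plain square with half-length in $[h\dd2h)$ is generated by a run from $\R$.
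\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\max(1,h/4)$. A \emph{grid fragment} has the form $V[im\dd jm)$, and a \emph{block} is a grid fragment of length $m$. There are $\Oh(1)$ grid fragments. We extend each periodic one to a run and put this run in $\R$. A fragment $U$ as in (a) contains a grid fragment of length at least $|U|-2(m-1)\ge|U|/2\ge2\per(U)$. This proves (a).

For (b), choose $\Oh(1)$ fragments $Y$ of length at most $m+\floor{m/2}$ so that every length-$m$ fragment of $V$ lies in one of them. For each block $B=V[i\dd i+m)$ and each $Y$, we compute $\IPM(B,Y)$. If $B$ occurs in $Y$, we select \emph{candidates} for $B$ as follows.
\begin{itemize}
\item If $B$ is not periodic, it occurs in $Y$ only once, say at position $j$ of $V$. The candidate is $j-i$.
\item If $B$ is periodic, let $q=\per(B)$. Any two occurrences of $B$ in $Y$ share at least $m/2\ge q$ positions, so all of them extend to one run $F'=V[a'\dd b')$. Let $F=V[a\dd b)\in\R$ be the run extending $B$ itself. The candidates are $a'-a$ and $b'-b$.
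\end{itemize}
For each candidate $p$ with $0<p\le|V|-i$, we extend $V[i\dd i+p)$ maximally with period $p$. If the result has length at least $2p$, it is a run whose period divides $p$, and we add it to $\R$.

Consider an occurrence of a plain square $UU$ with $p=|U|\in[h\dd2h)$. As $p\ge2m-1$, its first half contains a block $B=V[i\dd i+m)$. This block also occurs at $i+p$, within some $Y$. If $p$ is a candidate for $B$, the run obtained from it generates the square. This is always the case when $B$ is not periodic.

Suppose that $B$ is periodic and $p\notin\{a'-a,b'-b\}$. Let $G$ be the maximal fragment of $U$ that contains $B$ and has period $q$. The two copies of $G$ are the intersection of $F$ with the first half and the intersection of $F'$ with the second half. If $G$ were not a prefix of $U$, we would have $a'-a=p$. If it were not a suffix, we would have $b'-b=p$. Hence $G=U$ and $\per(U)=q\le m/2\le p/4$. Since $UU$ is plain, $U$ is not primitive, so $q$ divides $p$. Then $UU$ has period $q$ and is generated by $F$.
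\end{proof}

\begin{proposition}\label{prp:cover}
With $\Oh(1)$ \pillar operations, $\Oh(1)$ Lyndon queries and $\Oh(1)$ additional time, we can compute a list $\Seg(V,h)$ of $\Oh(1)$ segments, with label strings given as fragments of $V$, such that:
\begin{enumerate}[(a)]
\item every element of these segments is the address of a square occurring in $V$;
\item the segments contain the address of every square of $V$ with half-length in $[h\dd2h)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Compute $\R$ using \cref{lem:runs}.

\proofsubparagraph{Plain squares.}
Let $R=V[a\dd b)\in\R$ have period $q$, and let its Lyndon root $\lambda$ start at position $\ell$. The run generates the squares $V[x\dd x+2jq)$ with $1\le j\le J:=\floor{|R|/(2q)}$ and $x\in[a\dd b-2jq]$. If such a square is plain, it has label $(0,\lambda)$ and index $jq+((x-\ell)\bmod q)$. For fixed $j$, an interval of positions $x$ thus yields at most two segments.

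All squares with $j\ge2$ are plain. For $2\le j<J$ every residue occurs, so together these give the indices $[2q\dd Jq)$. If $J\ge2$, then $j=J$ gives at most two more segments.

We consider $j=1$ only if $q\ge h$. The half $V[x\dd x+q)$ is then primitive. By \cref{lem:runs}(a), the square is special exactly when this half lies in some $F\in\R$ with $4\per(F)\le q$. Each such $F$ excludes one interval of positions $x$. We output the segments for the $\Oh(1)$ intervals that remain. By \cref{lem:runs}(b), all the required plain squares are now covered.

\proofsubparagraph{Special squares.}
We process every pair $F,F'\in\R$ that satisfies the assumptions of \cref{lem:pyramid}. By \cref{lem:runs}(a), every required special square arises from such a pair. Since $F'$ starts with $QQ$, the query $\IPM(P,V[a'\dd a'+2q-1))$ finds the unique $\delta\in[0\dd q)$ with $P=\rot_\delta(Q)$. If there is none, we skip the pair.

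The possible half-lengths are $p=jq+\delta$ with $j\ge4$. Let $M=\min(a'-a,b'-b)$. If $p\le M$, then every $k\in[0\dd v]$ satisfies~\eqref{eq:pyr}, so all such $p$ together give one segment. If $p>M+v$, then no $k$ does. As $v<q$, at most one $p$ lies in $(M\dd M+v]$, and it gives at most one more segment.
\end{proof}

\section{Representing the Text}\label{sec:text}
We store the text as a balanced grammar, in the spirit of~\cite{Cha05,Ryt03}. It is a directed acyclic graph. A leaf derives one letter. An internal node $A$ has two ordered children $B,C$ and derives the concatenation of their strings. We write $A$ also for the derived string, call $|B|$ the \emph{cut} of $A$, and require $|B|,|C|\ge|A|/4$. Unfolding the graph from a node gives a weight-balanced tree of height $\Oh(\log N)$.

\begin{fact}[\cite{BFS16}]\label{fct:trees}
Two such trees can be concatenated, and one can be split at a given position, in $\Oh(\log N)$ worst-case time without modifying existing nodes. An operation takes apart $\Oh(\log N)$ nodes and builds its result from $\Oh(\log N)$ new nodes and all the remaining subtrees, which stay intact.
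\end{fact}

In~\cite{BFS16} this is stated for search trees, whose keys correspond to our cuts. Each update creates a new \emph{version} of the text with its own root. The nodes reachable from the current root are \emph{active}. Nodes that are no longer active stay in memory.

\begin{lemma}\label{lem:changes}
An update activates $\Oh(\log N)$ nodes, all of them new, and deactivates $\Oh(\log N)$ nodes.
\end{lemma}
\begin{proof}
We split the current tree into $\Oh(1)$ pieces and concatenate them in the required order. We may drop a piece that is a single leaf. We may also add a new leaf, or a copied fragment obtained by two more splits of the old tree. By \cref{fct:trees}, $\Oh(\log N)$ nodes are created, and all but $\Oh(\log N)$ nodes of the old unfolded tree appear in the new one.
\end{proof}

The \emph{initial nodes} are obtained by halving $T_0$ recursively. If $\tau>1$, nodes of length less than $2\tau$ that derive equal strings are identified through a table. Every initial node records one occurrence of its string in $T_0$. A node at depth $d$ has length at most $\lceil n/2^d\rceil$, which gives the following.

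\begin{observation}\label{obs:initial}
For each integer $h\ge1$ there are $\Oh(n/h)$ initial nodes of length at least $2h$. The initial grammar has $\Oh(n/\tau)$ nodes and is built in $\Oh(n/\tau)$ time.
\end{observation}

Labels will be stored as fragments of past versions, so queries must work across versions. The next proposition is proved in \cref{sec:pillar}.

\begin{restatable}{proposition}{prppillar}\label{prp:pillar}
With $\Oh(n/\log_\sigma n)$ initialization time and $\Oh(\theta^2\log^2N)$ time per update, we can support \pillar operations on fragments of all versions of the text. An $\IPM$ query takes $\Oh(\theta\log N)$ time and every other operation takes $\Oh(\theta)$ time. All bounds are deterministic and worst-case.
\end{restatable}

\section{Computing Lyndon Roots}\label{sec:lyndon}
We eliminate possible starting positions of a Lyndon root by duels. The elimination rule is familiar from algorithms for minimal rotations and suffixes~\cite{AJ23,IS92,Koc16}. What helps here is that a periodic fragment contains two full periods, so every rotation of its root occurs in it with a long context.

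\begin{definition}[Viable position]
A position $i$ of a string $X$ is \emph{viable} in $X$ if there is a Lyndon string $\lambda$ with $|\lambda|\ge|X|$ such that $X[j]=\lambda[(j-i)\bmod|\lambda|]$ for all $j\in[0\dd|X|)$.
\end{definition}

A position viable in $X$ is also viable in every fragment of $X$ that contains it.

\begin{lemma}[Duel]\label{lem:duel}
Let $i<j$ be positions of $X$ with $d:=j-i\le|X|-j$. If $X[i\dd j)>X[j\dd j+d)$, then $i$ is not viable in $X$. Otherwise $j$ is not viable in $X$.
\end{lemma}
\begin{proof}
Suppose that a position $k$ is viable, as witnessed by $\lambda$, and let $Z_y=\rot_{y-k}(\lambda)^\infty$. Then $X[y\dd|X|)$ is a prefix of $Z_y$. Moreover $Z_k\le Z_y$, and the inequality is strict unless $y\equiv k\pmod{|\lambda|}$. So if the two compared fragments differ, the larger one does not start at $k$.

If both are equal to $W$ and $k=j$, then $WZ_{j+d}=Z_j<Z_i=WZ_j$. This gives $Z_{j+d}<Z_j$, a contradiction.
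\end{proof}

Both of our query algorithms end in the same way.

\begin{observation}\label{obs:query}
Let $S$ be a periodic fragment that starts at position $x$, and let $q=\per(S)$. Among any $q$ consecutive positions of $S$, one is congruent modulo $q$ to the start of the Lyndon root. This position is viable in every fragment of $S$ of length at most $q$ that contains it. Given any set of $k$ positions that includes it, we can answer the Lyndon query with $\Oh(k)$ $\LCP$ queries and letter accesses: we reduce the positions modulo $q$ into $[x\dd x+q)$ and compare the length-$q$ fragments starting there.
\end{observation}

\begin{proposition}\label{prp:lyndon}
After $\Oh(n/\log_\sigma n)$-time preprocessing, a Lyndon query on $T_0$ takes $\Oh(1)$ time.
\end{proposition}
\begin{proof}
Let $g\ge\tau$ be a power of two. A \emph{$g$-cell} is an interval $[i\dd i+g)$ such that $g$ divides $i$ and $i+2g\le n$. Its \emph{context} is $T_0[i\dd i+2g)$. For each cell we store one of its positions, the \emph{winner}, such that no other position of the cell is viable in the context.

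\Cref{lem:duel} applies, within the context, to any two positions of a cell. For $g=\tau$ we tabulate the outcome of all duels. For larger $g$, the context of a cell contains the contexts of its two halves, so one duel between their winners suffices. By \cref{fct:static}, the total time is $\Oh(\sum_g n/g)=\Oh(n/\tau)$.

Consider a query with starting position $x$ and period $q$. If $q<4\tau$, we look up $T_0[x\dd x+q)$ in a table. Otherwise let $g$ be the largest power of two with $g\le q/4$, and let $i\in[x\dd x+g)$ be a multiple of $g$. At most eight $g$-cells cover $[i\dd i+q)$. Their contexts have length $2g\le q$ and lie in $T_0[x\dd x+q+3g)$, and hence in the query fragment. We apply \cref{obs:query} to their winners.
\end{proof}

\begin{lemma}\label{lem:dynlyndon}
With $\Oh(\theta\log^2N)$ additional time per update, a Lyndon query on the current text takes $\Oh(\theta\log N)$ time.
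\end{lemma}
\begin{proof}
We provide, for each active node $A$, a list of $\Oh(\log N)$ positions that includes all positions viable in $A$.

For an initial node $A=T_0[x\dd y)$, the list is produced on demand in $\Oh(\log n)$ time. Call a cell \emph{good} if its context lies in $A$. Good $\tau$-cells cover all but $\Oh(\tau)=\Oh(\log n)$ positions of $A$, and we list the uncovered positions. If a good cell $[i\dd i+g)$ satisfies $x+g\le i\le y-4g$, then it lies in a good $2g$-cell. For each $g$, only $\Oh(1)$ good cells violate this condition. These cells cover all good cells, and we list their winners.

For a node $A$ activated by an update, we merge the lists of its children and store the result after pruning. If two listed positions $i<j$ satisfy $\floor{\log_2(|A|-i)}=\floor{\log_2(|A|-j)}$, then $j-i<|A|-j$, and a duel removes one of them. At most $1+\log_2N$ positions survive. This takes $\Oh(\theta\log N)$ time per node by \cref{prp:pillar}.

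Consider a query with starting position $x$ and period $q\ge2$; the case $q=1$ is trivial. In the unfolded tree, take the maximal nodes of length at most $q/2$ that intersect $[x+\floor{q/2}\dd x+\floor{q/2}+q)$. They lie in $T[x\dd x+2q)$. By balance, each is longer than $q/8$, so there are $\Oh(1)$ of them and we find them in $\Oh(\log N)$ time. We apply \cref{obs:query} to the union of their lists.
\end{proof}

\section{Counting Squares}\label{sec:counting}
For an internal node $A$ with cut $c$ and a power of two $h\le|A|/2$, let
\[V_{A,h}=A[\max(0,c-4h)\dd\min(|A|,c+4h)).\]
The \emph{segments of $A$} are those in the lists $\Seg(V_{A,h},h)$, over all such $h$. There are $\Oh(\log N)$ of them.

\begin{lemma}\label{lem:union}
The union of the segments of all active nodes has size $|\squares(T)|$.
\end{lemma}
\begin{proof}
Active nodes derive substrings of $T$. By \cref{prp:cover}(a), the union thus consists of addresses of squares of $T$.

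Conversely, take an occurrence of a square with half-length in $[h\dd2h)$, where $h$ is a power of two. Let $A$ be the lowest node of the unfolded tree that contains it. Then $h\le|A|/2$. The occurrence crosses the cut of $A$ and is shorter than $4h$, so it lies in $V_{A,h}$. By \cref{prp:cover}(b), its address belongs to the union. \Cref{lem:injective} completes the proof.
\end{proof}

We keep these segments in the structure of \cref{lem:store}.

\subsection{Initialization}
We need to sort the initial labels. The proof below follows the way suffixes are compared in~\cite{KK19}.

\begin{lemma}\label{lem:sort}
Any $\Oh(n/\tau)$ fragments of $T_0$ can be sorted by length and then lexicographically in $\Oh(n/\tau)$ time.
\end{lemma}
\begin{proof}
It suffices to sort the suffixes starting where the fragments start, and then to sort stably by length. Using \cref{fct:sync}, compute a $\tau$-synchronizing set $\Sync$ and the positive lexicographic ranks of its suffixes. We give the suffix starting at $i$ a key of $\Oh(\log n)$ bits.

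The first component of the key is $W=T_0[i\dd\min(n,i+3\tau-1))$, encoded so that order is preserved. Different suffixes can tie on it only if $|W|=3\tau-1$. If $\per(W)>\tau/3$, then by density and consistency the first element of $\Sync\cap[i\dd n)$ lies at an offset below $\tau$ that depends only on $W$. Its rank completes the key.

Otherwise let $q=\per(W)\le\tau/3$, and let $T_0[i\dd e)$ be the longest prefix of the suffix that has period $q$. Call the suffix \emph{low} if $e=n$ or $T_0[e]<T_0[e-q]$, and \emph{high} otherwise. Compare two suffixes starting with $W$ at the first place where one of them breaks the period. This shows that the low ones come first, by increasing $e-i$, followed by the high ones, by decreasing $e-i$. We add this information to the key.

Suffixes that still tie share their first $e-i$ letters. If $e=n$, we complete the key with $0$. If $e<n$, then density at positions $e-3\tau+1$ and $e-3\tau+2$, together with \cref{fct:per}(d), gives $e-2\tau+1\in\Sync$. We complete the key with the rank of this position.

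We obtain $q$ from a table and $e$ from an $\LCP$ query. The ranks are found for all suffixes at once, by sorting the positions concerned and merging them with $\Sync$. Finally, we radix sort the keys.
\end{proof}

\begin{lemma}\label{lem:init}
The structure of \cref{lem:store} for the initial nodes can be built in $\Oh(n/\log_\sigma n)$ time.
\end{lemma}
\begin{proof}
By \cref{fct:static,prp:lyndon}, one list $\Seg(V,h)$ for a fragment $V$ of $T_0$ takes $\Oh(1)$ time. We divide the segments of an initial node $A$ into two \emph{bundles}.

The \emph{private} bundle contains the lists with $h\ge\tau$. By \cref{obs:initial}, there are $\sum_{h\ge\tau}\Oh(n/h)=\Oh(n/\tau)$ such lists in total, where $h$ ranges over powers of two.

The \emph{shared} bundle contains the lists with $h<\tau$, and is needed only if $\tau>1$. Consider the last $2\tau$ letters of the left child of $A$ and the first $2\tau$ letters of its right child, taking the whole child if it is shorter. This pair of strings determines which values $h<\tau$ satisfy $h\le|A|/2$, and it determines the strings $V_{A,h}$ for them. There are $\Oh(\sqrt n)$ possible pairs. For each pair that occurs, we compute one bundle from one representative node, and we count the nodes that use it. This gives $\Oh(\sqrt n\log\tau)=\Oh(n/\tau)$ segments.

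We sort all labels using \cref{lem:sort}, and identify equal neighbors by $\LCP$ queries. We then radix sort the endpoints by the rank of their label and by value, and apply \cref{lem:store}.
\end{proof}

\subsection{Updates}
We can now prove the main result.

\mainthm*
\begin{proof}
The initialization is given by \cref{obs:initial,prp:pillar,prp:lyndon,lem:init}. In addition, each node has a counter of the pointers to it from active nodes, increased by one for the current root. An update has three steps.
\begin{enumerate}
\item Compute the new root as in \cref{lem:changes}. A search from it that stops at previously active nodes finds the $\Oh(\log N)$ activated nodes, with an occurrence of each in the new text. Increase the counters accordingly. Update the structure of \cref{prp:pillar}, and then that of \cref{lem:dynlyndon}.
\item For each activated internal node, compute all its segments, keep them as its private bundle, and insert them into the structure of \cref{lem:store}.
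\item Decrease the counter of the old root. When the counter of a node reaches $0$, delete the segments of its private bundle, and decrease the counters of its children and of its shared bundle, if it has one. When the counter of a shared bundle reaches $0$, delete its segments.
\end{enumerate}
Afterwards the structure holds exactly the segments of the active nodes, so it reports $|\squares(T)|$ by \cref{lem:union}.

Step 1 takes $\Oh(\theta^2\log^2N)$ time. By \cref{lem:changes}, steps 2 and 3 make $\Oh(\log^2N)$ calls to \cref{prp:cover} and $\Oh(\log^2N)$ insertions and deletions of segments. A call takes $\Oh(\theta\log N)$ time by \cref{prp:pillar,lem:dynlyndon}. So does an insertion or a deletion, since two labels are compared in $\Oh(\theta)$ time. The total is $\Oh(\theta^2\log^2N+\theta\log^3N)=\Ohat(\log^4N)$.
\end{proof}

\subsection{Further Results}
In the next theorem $n$ is the length of the uncompressed text, $\sigma=n^{\Oh(1)}$, and $N=\max(n,\sigma)$.

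\begin{theorem}\label{thm:compressed}
The number $|\squares(T)|$ can be computed deterministically
\begin{enumerate}[(a)]
\item in $\Ohat(g\log^4n)$ time from a straight-line program for $T$ with $g$ rules;
\item in $\Ohat(z\log(2n/z)\log^4n)$ time from an LZ77 parsing of $T$ with $z$ phrases, which may overlap their sources.
\end{enumerate}
\end{theorem}
\begin{proof}
We start from the empty text and build $T$ from left to right. For (a), we traverse the derivation tree and expand each nonterminal only at its first occurrence. Any later occurrence is appended by one copy-paste, so there are $\Oh(g)$ updates.

For (b), a phrase of length $\ell$ whose source starts $d$ positions earlier is a prefix of $W^\infty$, where $W$ consists of the last $d$ letters built so far. Repeated doubling appends it with $\Oh(\log(2\ell))$ copy-pastes. By concavity of the logarithm, there are $\Oh(z\log(2n/z))$ updates in total.
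\end{proof}

Gibney, Jin, Kociumaka, and Thankachan~\cite{GJKT24} compute the LZ77 parsing in $\sqrt{zn}\log^{\Oh(1)}n$ quantum time, given oracle access to $T$. Since $z\le\sqrt{zn}$, part (b) gives a bounded-error quantum algorithm that counts distinct squares within the same bound.

We turn to deletions of arbitrary fragments. The Orthogonal Vectors conjecture states that, for every $\varepsilon>0$, time $m^{2-\varepsilon}d^{\Oh(1)}$ does not suffice to decide whether two sets $\mathcal A,\mathcal B\subseteq\{0,1\}^d$ of size $m$ contain an orthogonal pair. Our reduction is in the spirit of the lower bound of De and Kempa~\cite{DK26} for counting distinct letters in fragments of compressed texts.

\begin{theorem}\label{thm:deletions}
Suppose that an update may also delete a fragment, and that the text is initially empty.
\begin{enumerate}[(a)]
\item Any $u$ updates can be processed in $\Ohat(u\log^4N)$ total time.
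\item Under the Orthogonal Vectors conjecture, for $\sigma=\Theta(N)$ and any $\varepsilon>0$, no data structure has $\Oh(N)$ initialization time and $\Oh(N^{1-\varepsilon})$ worst-case update time.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), we use the same algorithm. A deletion still activates only $\Oh(\log N)$ nodes, all of them new. Each node is deactivated at most once, and we charge this to its activation.

For (b), treat the vectors of $\mathcal A$ as letters. For each coordinate $c$, let $S_c$ be the concatenation of the strings $a\,a\,\#_{a,c}$ over all $a\in\mathcal A$ with $a[c]=1$, where each $\#_{a,c}$ is a fresh letter. Build $S_1\cdots S_d$ by insertions. For each $b\in\mathcal B$, delete all $S_c$ with $b[c]=0$, read the answer, and undo all memory writes made by these deletions. No square contains a letter $\#_{a,c}$, so the answer is the number of $a\in\mathcal A$ that are not orthogonal to $b$. With $N=\Theta(md)$ and $\varepsilon\le1$, the total time is $\Oh((md)^{2-\varepsilon})$.
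\end{proof}

\section{Proof of \cref{prp:pillar}}\label{sec:pillar}
Let $s=\tau\theta$ and $w=4s-1$. A string of length $w$ is called a \emph{window}. It has $\Oh(\theta\log N)$ letters and occupies $\Oh(\theta)$ machine words. Short fragments are handled directly.

\begin{lemma}\label{lem:short}
With $\Oh(\theta\log N)$ additional time per update, any fragment of length $\Oh(w)$ of any version can be extracted in packed form in $\Oh(\theta)$ time. Hence $\LCP$ and $\LCS$ queries on such fragments take $\Oh(\theta)$ time.
\end{lemma}
\begin{proof}
Each node $A$ activated by an update stores its prefix and its suffix of length $\min(w,|A|)$. They are computed from those of its children in $\Oh(\theta)$ time. For an initial node they are read from $T_0$. To extract a fragment of length at most $w$, descend to the lowest node containing it. Unless this node is a leaf, the fragment is a suffix of its left child followed by a prefix of its right child. Two extracted strings are compared $\tau$ letters at a time, and letter by letter within the first group that differs.
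\end{proof}

For long fragments we use an encoding that is sparse on $T_0$ but is defined for every string. Let $\Sync$ be an $s$-synchronizing set of $T_0$ from \cref{fct:sync}, or the empty set if $n<2s$. Put
\[\D=\{T_0[i\dd i+2s) : i\in\Sync\}.\]
This set of strings never changes.

\begin{definition}[Encoding]
The \emph{core} of a window $W$ is $W[s\dd w)$; it has length $3s-1$. The window is \emph{marked} if
\begin{itemize}
\item its core has a prefix in $\D$, or
\item its core has no substring in $\D$ and has smallest period greater than $s/3$.
\end{itemize}
Unmarked windows have \emph{name} $0$. Marked windows have positive names, which are equal exactly when the windows are equal as strings. The \emph{encoding} $\enc(X)$ is the sequence of names of the windows $X[i\dd i+w)$ for $i\in[0\dd|X|-w]$.
\end{definition}

The encoding of a fragment of $X$ is a fragment of $\enc(X)$. The second marking rule extends density from $T_0$ to all strings, as follows.

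\begin{observation}\label{obs:dense}
Suppose that $\per(X[i\dd i+3s-1))>s/3$ and that the $s$ windows whose cores start in $[i\dd i+s)$ lie within $X$. Then one of them is marked. Indeed, either a string from $\D$ starts in $[i\dd i+s)$, or the second rule applies to the core starting at $i$.
\end{observation}

\begin{lemma}\label{lem:encoding}
The encodings of all versions can be kept in the collection of \cref{fct:dynamic}, from the first update on, with $\Oh(n/\tau)$ initialization time and $\Oh(\theta^2\log^2N)$ time per update.
\end{lemma}
\begin{proof}
By consistency and density, a window of $T_0$ is marked exactly when its core starts at a position of $\Sync$. So $\enc(T_0)$ has $\Oh(n/s)$ non-zero letters. We sort $\D$ and the marked windows by comparisons, using \cref{fct:static}, in $\Oh((n/s)\log n)=\Oh(n/\tau)$ time. We name the marked windows by consecutive integers and store them in a balanced search tree.

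Next we build a string of at least $n$ zeros by doubling. From its fragments and single letters we assemble $\enc(T_0)$ with $\Oh(1+n/s)$ operations. Together this takes $\Oh(\theta\log N+\theta n/s)=\Oh(\theta\log N+n/\tau)$ time. If $n/\tau<\theta\log N$, we postpone all of this work to the first update, where it costs $\Oh(\theta\log N)$.

A new version is a concatenation of $\Oh(1)$ fragments of the previous version and at most one new letter. Its encoding thus consists of $\Oh(1)$ fragments of the previous encoding and the names of $\Oh(w)$ windows. These windows lie in $\Oh(1)$ fragments of length $\Oh(w)$. At each position of these fragments we test whether a string from $\D$ starts there, by binary search with \cref{lem:short}, in $\Oh(\theta\log N)$ time. For each window we then evaluate the marking rules in $\Oh(w)$ time. If it is marked, we look it up in the search tree in $\Oh(\theta\log N)$ time, and insert it with a fresh name if it is absent.

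Assembling the new encoding takes $\Oh(w)$ operations of \cref{fct:dynamic}. The total time is $\Oh(w(w+\theta\log N))=\Oh(\theta^2\log^2N)$. The number of names and the total length of the collection are $N^{\Oh(1)}$.
\end{proof}

\begin{lemma}\label{lem:lcp}
Let $|X|=|Y|$. If $m:=\LCP(X,Y)\ge w$, then
\[m-w<\LCP(\enc(X),\enc(Y))\le m.\]
The same holds with $\LCS$ in place of $\LCP$. Consequently, $\LCP$ and $\LCS$ queries on fragments of versions take $\Oh(\theta)$ time.
\end{lemma}
\begin{proof}
The first $m-w+1$ windows agree, which gives the lower bound. The upper bound is trivial if $m>|X|-w$, as the encodings have length $|X|-w+1$.

Otherwise put $i=m-3s+2$. The fragments of $X$ and $Y$ at positions $[i\dd m]$ differ only in the last letter. By \cref{fct:per}(d), one of them, say that of $X$, has smallest period greater than $s/3$. The windows whose cores start in $[i\dd i+s)$ all contain position $m$, and they lie within $X$ because $w\le m\le|X|-w$. By \cref{obs:dense}, one of them is marked. It differs from the corresponding window of $Y$, so their names differ. It starts at a position at most $m$, as required.

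For $\LCS$, let $j=|X|-1-m$ be the rightmost mismatch. In the non-trivial case $w-1\le j<|X|-w$. The fragments at positions $[j\dd j+3s-1)$ differ only in the first letter. Every window whose core starts in $[j\dd j+s)$ contains position $j$, since it extends $s$ positions to the left of its core. We conclude as before.

To answer an $\LCP$ query, we trim the arguments to equal length and compare their first $w$ letters using \cref{lem:short}. If this does not settle the query, we compute $\ell=\LCP(\enc(X),\enc(Y))$ and compare at most $w$ letters from position $\ell$ on. An $\LCS$ query is symmetric.
\end{proof}

\begin{lemma}\label{lem:ipm}
An $\IPM$ query on fragments of versions takes $\Oh(\theta\log N)$ time.
\end{lemma}
\begin{proof}
Consider $\IPM(X,Y)$ and let $x=|X|$. If $x<8w$, we extract both fragments and use linear-time pattern matching. Otherwise let $y=\floor{x/8}\ge w$. By splitting the query into $\Oh(1)$ queries and merging the resulting progressions, we may assume that $x\le|Y|\le x+y$. Put
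\[M=X[2y\dd6y),\qquad K=Y[3y\dd6y).\]
In any occurrence of $X$ in $Y$, the copy of $M$ contains $K$.

\proofsubparagraph{Step 1.}
We either answer the query or find a period $d\le y$ of $M$ and a residue class modulo $d$ that contains the starting positions of all occurrences. One $\LCP$ query and one access tell whether $\enc(X)$ consists of zeros only.

Suppose that it does. The fragment $M$ is at distance at least $2w$ from both ends of $X$. By \cref{obs:dense}, each of its fragments of length $3s-1$ has smallest period at most $s/3$. Consecutive ones overlap on $3s-2$ positions, so they all have the same smallest period $d$, and $M$ has period $d$. We compute $d$ and search for $M[0\dd d)$ in $K[0\dd2d)$, both in $\Oh(w)$ time. If it does not occur there, then $X$ does not occur in $Y$. Otherwise its position determines the residue class, because $M[0\dd d)$ is primitive.

Suppose now that $\enc(X)$ has a non-zero letter. The query $\IPM(\enc(X),\enc(Y))$ is legal, as $|\enc(X)|>7y$. It returns a progression that contains the starting positions of all occurrences of $X$. If the progression has at most one element, we verify it by an $\LCP$ query and stop. Otherwise its difference $d\le y$ is a period of $\enc(X)$, and the progression gives the residue class. For some $j<d$ we have $\enc(X)[j]=\enc(X)[j+d]\ne0$. The strings $X[j\dd x-d)$ and $X[j+d\dd x)$ therefore agree on their first $w$ letters, and they have equal encodings. By \cref{lem:lcp}, they agree on at least their first $x-d-j-w+1$ letters. Hence $X[j\dd x-w+1)$ has period $d$, and this fragment contains $M$.

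\proofsubparagraph{Step 2.}
If $K$ does not have period $d$, there is no occurrence. Otherwise we extend $M$ within $X$ and $K$ within $Y$ to maximal fragments $M^*$ and $K^*$ with period $d$. Since $|K|\ge d$, in an occurrence of $X$ at position $e$ the copy of $M^*$ is exactly $K^*\cap Y[e\dd e+x)$.

If $M^*\ne X$, then an end of $M^*$ that is interior to $X$ must be aligned with the corresponding end of $K^*$. This leaves one position, which we verify. If $M^*=X$, consider the positions $e$ in our residue class for which $Y[e\dd e+x)$ lies in $K^*$. They form a progression that contains all occurrences. The fragments starting at them are all equal, so verifying one of them decides the query.

Both steps together take $\Oh(w+\theta)=\Oh(\theta\log N)$ time.
\end{proof}

Before the first update, queries are answered by \cref{fct:static}. Afterwards, letter access is provided by \cref{lem:short}, and lengths and subfragments are trivial. Together with \cref{lem:encoding,lem:lcp,lem:ipm}, this proves the proposition.

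\prppillar*

\end{document}
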